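\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Cov}{\operatorname{Cov}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{assum}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{re}{Remark}[section]
\numberwithin{equation}{section}

\title{Sharp rates of empirical approximation for non-degenerate McKean--Vlasov dynamics}
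\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how fast one trajectory approximates the invariant measure of a dissipative McKean--Vlasov equation with additive noise. For the McKean--Vlasov process with weak interaction, the mean $1$-Wasserstein error has exact order $t^{-1/2}$ if $d\le3$, $\sqrt{\log t/t}$ if $d=4$, and $t^{-1/(d-2)}$ if $d\ge5$. For the self-interacting process, we replace weak interaction by contractivity of the self-consistency map and find the optimal rate for every dimension and contraction factor. With power weights, the three rates above are attained whenever the associated flow of measures is exponentially stable. The drift is only continuous, may grow arbitrarily fast, and need not be a gradient. For the Curie--Weiss model the results cover the whole subcritical regime.
\end{abstract}

\section{Introduction}

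We consider the McKean--Vlasov equation
\begin{equation}\label{mv}
\dd X_t=b\big(X_t,\Lcal(X_t)\big)\dd t+\dd B_t
\end{equation}
in $\Real^d$, where $B$ is a Brownian motion and $\Lcal(X_t)$ is the law of $X_t$. Du, Jiang and Li \cite{DJL} showed that, under strong monotonicity, its invariant measure $\mu^*$ can be computed from a single path of the self-interacting diffusion
\begin{equation}\label{si}
\dd Z_t=b\big(Z_t,\Ecal_t(Z)\big)\dd t+\dd B_t,\qquad \Ecal_t(Z):=\frac1t\int_0^t\delta_{Z_s}\dd s .
\end{equation}
Cao and Du \cite{CD} extended this to drifts that are dissipative only at large distances, such as that of the Curie--Weiss model. They assumed a uniform moment bound of order $q>1$ and the weak interaction condition $\eta f'(0)<1$, recalled in Section \ref{results}, and proved
\begin{equation}\label{old}
\E\,\Wcal_1\big(\Ecal_t(Z),\mu^*\big)=O(t^{-\varepsilon}),\qquad
\varepsilon<\min\Big\{\tfrac1d\big(1-\tfrac1q\big),\ \tfrac12\big(1-\tfrac1q\big),\ 1-\eta f'(0)\Big\}.
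\end{equation}
Their simulations also show convergence beyond the range $\eta f'(0)<1$. This leaves two questions: what is the true rate, and how strong may the interaction be?

Our answers involve the function
\begin{equation}\label{rho}
\rho_d(t):=\begin{cases}t^{-1/2},&d\le3,\\ t^{-1/2}\sqrt{\log(e+t)},&d=4,\\ t^{-1/(d-2)},&d\ge5,\end{cases}
\qquad\text{with exponent}\quad \gamma:=\frac1{\max\{2,d-2\}},
\end{equation}
and the map $\Pi$ that sends a measure $\nu$ to the invariant measure of the frozen equation
\begin{equation}\label{frozen}
\dd Y_t=b(Y_t,\nu)\dd t+\dd B_t .
\end{equation}
Suppose that $\Pi$ contracts distances to $\mu^*$ by a factor $\theta<1$; under the hypotheses of \cite{CD} this holds with $\theta=\eta f'(0)$. We prove that the error in \eqref{old} is at least $c\rho_d(t)$ and at most $C\max\{\rho_d(t),t^{\theta-1}\}$, with an additional logarithm in the upper bound when $1-\theta=\gamma$. The upper bound is attained for all $d$ and $\theta$. The term $t^{\theta-1}$ disappears if the past is weighted by a sufficiently high power of time.

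Work after \cite{CD} has treated kinetic dynamics \cite{CD2}, exponentially fading memory \cite{DRSW}, and time-discrete schemes under monotonicity or contraction conditions \cite{CP,ABCK}. For Markov processes on $\Real^d$, the recent general bounds of Pag\`es and Panloup \cite{PP} and of Schilling, Wang, Wu and Zhu \cite{SWWZ} reach at best the order $t^{-1/\max\{2,d\}}$ in $\Wcal_1$. The faster rates \eqref{rho} were found by Wang and Zhu \cite{WZ} for symmetric diffusions on compact manifolds; see also \cite{WWZ}. On noncompact spaces, Wang \cite{Wnc} obtained $\Wcal_2$ bounds for symmetric diffusions that depend on the growth of the potential. To our knowledge, the two-sided estimate of order $\rho_d$ for all dissipative drifts on $\Real^d$ is new even in the absence of interaction.

Several of our tools are borrowed. We use Eberle's reflection coupling \cite{Eb} with the distance function used in \cite{CD}, and Wang's Harnack inequality \cite{W97}, proved by the coupling of \cite{ATW}. The map $\Pi$ and its flow come from Bena\"im, Ledoux and Raimond \cite{BLR}; on compact manifolds a central limit theorem is given in \cite{BR}. Bounding a transport cost by a mollified flux is familiar from matching problems \cite{AST}. The main new step is a covariance estimate in which a maximal function replaces pointwise bounds on the heat kernel. It does not involve the size of the drift, and it holds for randomly chosen frozen measures. We can therefore compare $Z$ with a succession of frozen equations instead of a single one.

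Section \ref{results} contains the assumptions and theorems, which are proved in Sections \ref{proofs} and \ref{weighted}. The estimates for frozen equations are established in Section \ref{markov}, which relies only on Section \ref{coupling}. Section \ref{cw} treats the Curie--Weiss model.

We end with some notation. The probability measures on $\Real^d$ with finite first moment form the space $\Pcal_1$. For a signed measure $\xi$ of total mass zero, $\norm\xi$ is the supremum of $\xi(g)$ over $1$-Lipschitz $g$, so that $\Wcal_1(\mu,\nu)=\norm{\mu-\nu}$. For an open ball $O$, $\norm\xi_O$ is the same supremum restricted to $g$ vanishing outside $O$. We write $\Ball(x,r)$ for an open ball, $\abs G$ for the Lebesgue measure of a set, and $P^\nu_t$ for the semigroup of \eqref{frozen}. Positive constants $C,c$ may change from line to line and never depend on time. The relation $u\asymp v$ means that $cv\le u\le Cv$ for all large times.

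\section{Main results}\label{results}

Solutions are understood in the weak sense and have integrable initial values. For \eqref{mv} we require $\E\abs{X_t}$ to be locally bounded. We set $\Ecal_0(Z)=\delta_{Z_0}$.

\subsection{Convergence of empirical measures}

The first two assumptions are in force throughout. They are those of \cite{CD}, except that $\eta$ need not be small.

\begin{assum}\label{A1}
The map $b:\Real^d\times\Pcal_1\to\Real^d$ is continuous, and
\[
\langle x-y,\,b(x,\nu)-b(y,\nu)\rangle\le-\kappa(\abs{x-y})\abs{x-y}^2\qquad(x\ne y,\ \nu\in\Pcal_1),
\]
where $\kappa$ is continuous and nondecreasing on $(0,\infty)$, $r\kappa(r)\to0$ as $r\to0$, and $\kappa_\infty:=\lim_{r\to\infty}\kappa(r)\in(0,\infty)$.
\end{assum}

\begin{assum}\label{A2}
There is $\eta<\infty$ with $\abs{b(x,\mu)-b(x,\nu)}\le\eta\Wcal_1(\mu,\nu)$ for all $x,\mu,\nu$.
\end{assum}

As in \cite{CD}, define $f\in C^2[0,\infty)$ by
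\[
f(0)=0,\qquad f'(r)=\frac12\int_r^\infty s\exp\Big(-\frac12\int_r^s\tau\kappa(\tau)\dd\tau\Big)\dd s .
\]
We show in Section \ref{coupling} that \eqref{frozen} has a unique invariant measure $\Pi\nu\in\Pcal_1$ and that
\begin{equation}\label{lipPi}
\Wcal_1(\Pi\nu,\Pi\nu')\le\eta f'(0)\,\Wcal_1(\nu,\nu').
\end{equation}
The invariant measures of \eqref{mv} in $\Pcal_1$ are the fixed points of $\Pi$.

\begin{assum}\label{A3}
There are $\mu^*\in\Pcal_1$ and $\theta\in[0,1)$ such that $\Wcal_1(\Pi\nu,\mu^*)\le\theta\,\Wcal_1(\nu,\mu^*)$ for all $\nu\in\Pcal_1$.
\end{assum}

Then $\mu^*$ is the only fixed point. If $\eta f'(0)<1$, Assumption \ref{A3} holds with $\theta=\eta f'(0)$, by \eqref{lipPi} and Banach's theorem. We begin with the distribution-dependent equation.

\begin{theo}\label{T1}
Suppose that Assumptions \ref{A1} and \ref{A2} hold and $\eta f'(0)<1$. Then every solution of \eqref{mv} satisfies
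\[
\E\,\Wcal_1\big(\Ecal_t(X),\mu^*\big)\asymp\rho_d(t).
\]
\end{theo}

For the path-dependent equation, put
\[
R_{d,\theta}(t):=\begin{cases}\rho_d(t),&\theta<1-\gamma,\\ \rho_d(t)\log t,&\theta=1-\gamma,\\ t^{\theta-1},&\theta>1-\gamma.\end{cases}
\]

\begin{theo}\label{T2}
\textup{(i)} Under Assumptions \ref{A1}--\ref{A3}, every solution of \eqref{si} satisfies, for all large $t$,
\[
c\,\rho_d(t)\le\E\,\Wcal_1\big(\Ecal_t(Z),\mu^*\big)\le C\,R_{d,\theta}(t).
\]
\textup{(ii)} For every $d\ge1$ and $\theta\in(0,1)$ there is a drift satisfying Assumptions \ref{A1}--\ref{A3} for which every solution has $\E\,\Wcal_1(\Ecal_t(Z),\mu^*)\asymp R_{d,\theta}(t)$.
\end{theo}

\begin{re}
The exponent $1-\eta f'(0)$ cannot be improved even under the hypotheses of \cite{CD}. Take $b(x,\nu)=-x+\theta\int u\,\nu(\mathrm du)$ with $\theta\in(0,1)$, so that $\kappa\equiv1$, $f'(0)=1$, $\eta=\theta$ and $\mu^*$ is centred. If $Z_0=(1,0,\dots,0)$, then $y(t)=\int_0^t\E Z^1_s\dd s$ solves $y''=-y'+\theta y/t$ with $y(0)=0$, $y'(0)=1$. Thus $y(t)=t\,{}_1F_1(1-\theta;2;-t)\asymp t^\theta$, and the error is at least $ct^{\theta-1}$. We do not claim that the full logarithm at $\theta=1-\gamma$ is needed in this smaller class.
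\end{re}

\subsection{Convergence of weighted empirical measures}

For $p\ge0$ consider
\begin{equation}\label{wsi}
\dd Z_t=b\big(Z_t,\Ecal^p_t(Z)\big)\dd t+\dd B_t,\qquad \Ecal_t^p(Z):=\frac{p+1}{t^{p+1}}\int_0^ts^p\delta_{Z_s}\dd s,
\end{equation}
with $\Ecal_0^p(Z)=\delta_{Z_0}$. The case $p=0$ is \eqref{si}. Let $\Phi$ be the flow of $\dot\nu=\Pi\nu-\nu$, that is,
\begin{equation}\label{flow}
\Phi_\tau\nu=e^{-\tau}\nu+\int_0^\tau e^{-(\tau-u)}\,\Pi(\Phi_u\nu)\dd u .
\end{equation}
It is well defined on $\Pcal_1$ by \eqref{lipPi} and Picard iteration.

\begin{assum}\label{A4}
There are $\mu^*\in\Pcal_1$, $C_0\ge1$ and $a>0$ such that $\Wcal_1(\Phi_\tau\nu,\mu^*)\le C_0e^{-a\tau}\Wcal_1(\nu,\mu^*)$ for all $\nu\in\Pcal_1$ and $\tau\ge0$.
\end{assum}

Again $\mu^*$ is the only fixed point of $\Pi$. By Gronwall's inequality, Assumption \ref{A3} implies Assumption \ref{A4} with $a=1-\theta$. The latter also allows strong repulsion; see Section \ref{cw}.

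\begin{theo}\label{T3}
Let Assumptions \ref{A1}, \ref{A2} and \ref{A4} hold, and let $Z$ solve \eqref{wsi}. If $(p+1)a>\gamma$, then
\[
\E\,\Wcal_1\big(\Ecal^p_t(Z),\mu^*\big)\asymp\rho_d(t).
\]
Otherwise this error is $O(t^{-\varepsilon})$ for every $\varepsilon<(p+1)a$.
\end{theo}

The weighted theorem of \cite{CD} requires the stronger condition $\eta\kappa_\infty f'(0)^2<1$. It does allow more general weights, including discrete sampling, which we do not treat.

\section{Proof of Theorems \ref{T1} and \ref{T2}}\label{proofs}

\subsection{Reflection coupling}\label{coupling}

Assumption \ref{A1} gives constants $A,c>0$, depending only on $\kappa$, such that
\begin{equation}\label{Ac}
-r\kappa(r)\le A-cr\qquad(r>0).
\end{equation}
A change of variables gives $f'(r)=\int_0^\infty\exp\big(-\int_0^v\kappa(\sqrt{r^2+4w})\dd w\big)\dd v$. Hence $f$ is concave, and
\begin{equation}\label{fprop}
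\kappa_\infty^{-1}\le f'\le f'(0),\qquad 2f''(r)=r\kappa(r)f'(r)-r,\qquad f''(0)=0 .
\end{equation}

All our equations can be written as
\begin{equation}\label{pert}
\dd Z_s=\big[b(Z_s,\nu)+\zeta_s(Z)\big]\dd s+\dd B_s,\qquad 0\le s\le T,
\end{equation}
where $\zeta$ is progressively measurable, continuous in the path, and $\abs{\zeta_s(z)}\le C_T(1+\sup_{u\le s}\abs{z_u})$. It\^o's formula for $(1+\abs x^2)^{1/2}$ and \eqref{Ac} show that solutions do not explode and that $\E\sup_{s\le T}\abs{Z_s}<\infty$. The drift is bounded on bounded sets of paths. Girsanov's theorem with localization therefore gives weak existence and uniqueness. It also shows that $P_t^\nu(x,\cdot)$ is equivalent to Lebesgue measure for $t>0$.

\begin{lemma}\label{Lcouple}
Let $Z$ solve \eqref{pert}, let $\mu_0\in\Pcal_1$, and put $w=\Wcal_1(\Lcal(Z_0),\mu_0)$. Then $Z$ can be coupled with a solution $Y$ of \eqref{frozen} with initial law $\mu_0$ so that, for all $t\le T$,
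\begin{align}
\int_0^t\E\abs{Z_s-Y_s}\dd s&\le f'(0)\Big(w+\int_0^t\E\abs{\zeta_s}\dd s\Big),\label{cint}\\
\E\abs{Z_t-Y_t}&\le\kappa_\infty f'(0)\Big(e^{-t/f'(0)}w+\int_0^te^{-(t-s)/f'(0)}\E\abs{\zeta_s}\dd s\Big).\label{cpt}
\end{align}
\end{lemma}

\begin{proof}
Fix $\epsilon>0$. Choose smooth $\lambda,\pi$ with $\lambda^2+\pi^2=1$, $\lambda=0$ on $[0,\epsilon/2]$ and $\lambda=1$ on $[\epsilon,\infty)$. Put $V=Z-Y$ and $e=V/\abs V$, and couple the initial values optimally. With independent Brownian motions $B^1,B^2$, drive $Z$ and $Y$ respectively by
\[
\lambda(\abs V)\dd B^1+\pi(\abs V)\dd B^2\qquad\text{and}\qquad\lambda(\abs V)(I-2ee^{\mathsf T})\dd B^1+\pi(\abs V)\dd B^2 .
\]
The coefficients are continuous, so this system has a weak solution by \cite[Theorem 6.1.6]{SV} and localization. Its marginals are the required ones by L\'evy's characterization and weak uniqueness. Since $V$ has no martingale part near the origin,
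\[
\dd\abs{V_s}\le\big(-\abs{V_s}\kappa(\abs{V_s})+\abs{\zeta_s}\big)\dd s+2\lambda(\abs{V_s})\,e_s\cdot\mathrm dB^1_s .
\]
It\^o's formula and \eqref{fprop} give, for $u\le t$,
\[
\E f(\abs{V_t})-\E f(\abs{V_u})\le\int_u^t\Big(-\E\abs{V_s}+f'(0)\E\abs{\zeta_s}+2\sup_{[0,\epsilon]}\abs{f''}\Big)\dd s .
\]
We have $\abs V/\kappa_\infty\le f(\abs V)\le f'(0)\abs V$. Taking $u=0$ yields \eqref{cint}, and Gronwall's inequality yields \eqref{cpt}, both up to errors that vanish with $\epsilon$. The couplings have fixed marginals and are thus tight. The left sides are lower semicontinuous in the coupling, and the right sides depend only on the marginals. Any limit point as $\epsilon\to0$ has the stated properties.
\end{proof}

With $\zeta=0$, \eqref{cpt} shows that $P_t^\nu$ contracts $\Wcal_1$ for large $t$. Thus $\Pi\nu$ exists, is unique, and
\begin{equation}\label{erg}
\Wcal_1(\mu_0P^\nu_t,\Pi\nu)\le\kappa_\infty f'(0)e^{-t/f'(0)}\Wcal_1(\mu_0,\Pi\nu).
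\end{equation}
Applying \eqref{cint} to the stationary solutions for $\nu$ and $\nu'$, dividing by $t$ and letting $t\to\infty$ proves \eqref{lipPi}.

Next let $V$ be the difference of two independent solutions of \eqref{frozen} started at $0$. By \eqref{Ac} and It\^o's formula, $\sup_t\E\abs{V_t}^k\le C(k,d,\kappa)$ for all $k\ge1$. Letting $t\to\infty$ and using Jensen's inequality, we get
\begin{equation}\label{mom}
\int\abs{x-x_\nu}^k\,\Pi\nu(\mathrm dx)\le C(k,d,\kappa),\qquad x_\nu:=\int x\,\Pi\nu(\mathrm dx).
\end{equation}

From Section \ref{markov} we shall use that the stationary solution $Y$ of \eqref{frozen} satisfies
\begin{equation}\label{stat}
\E\norm{\Ecal_t(Y)-\Pi\nu}\le C(d,\kappa)\rho_d(t)\quad(t\ge1),\qquad \liminf_{t\to\infty}\frac{\E\norm{\Ecal_t(Y)-\Pi\nu}}{\rho_d(t)}>0 .
\end{equation}
These are special cases of Theorems \ref{Tup} and \ref{Tlow}.

\subsection{Distribution-dependent equations}

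Apply Lemma \ref{Lcouple} to $X$ with $\nu=\mu_0=\mu^*$. Here $\abs{\zeta_s}\le\eta\Wcal_1(\Lcal(X_s),\mu^*)\le\eta\E\abs{X_s-Y_s}$. Hence \eqref{cint} gives
\[
\E\norm{\Ecal_t(X)-\Ecal_t(Y)}\le\frac1t\int_0^t\E\abs{X_s-Y_s}\dd s\le\frac{f'(0)\,\Wcal_1(\Lcal(X_0),\mu^*)}{(1-\eta f'(0))\,t}.
\]
Theorem \ref{T1} follows from \eqref{stat}.\qed

\subsection{Path-dependent equations}

The two propositions below need only Assumptions \ref{A1} and \ref{A2}. Let $Z$ solve \eqref{wsi} for some $p\ge0$, and let $\mu^*$ be a fixed point of $\Pi$. Write
\begin{gather*}
\nu_t=\Ecal_t^p(Z),\qquad N_t=\int_0^t(\delta_{Z_s}-\Pi\nu_s)\dd s,\\
\phi(t)=\E\norm{\nu_t-\mu^*},\qquad\bar\phi(t)=1+\sup_{s\le t}\phi(s)<\infty .
\end{gather*}
By \eqref{cpt} with $\nu=\mu_0=\mu^*$, we have $\E\abs{Z_t}\le C\bar\phi(t)$. Since
\begin{equation}\label{nudot}
\dot\nu_t=\frac{p+1}{t}(\delta_{Z_t}-\nu_t),
\end{equation}
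it follows that
\begin{equation}\label{slow}
\E\norm{\nu_t-\nu_s}\le C\bar\phi(t)\,\frac{t-s}{s}\qquad(0<s\le t).
\end{equation}

\begin{prop}\label{Pnoise}
For $t\ge1$,
\[
\E\norm{N_t}\le C\Big(t\rho_d(t)+\sqrt t\,\bar\phi(t)+\int_1^ts^{-\gamma/4}\phi(s)\dd s\Big).
\]
\end{prop}

\begin{proof}
Clearly $\E\norm{N_t}\le Ct\bar\phi(t)$, so we may assume $t\ge4$. Put $n=\lfloor\sqrt t\rfloor-1$, $t_k=k^2$ for $1\le k\le n$, and $t_{n+1}=t$. The lengths $\ell_k=t_{k+1}-t_k$ satisfy $k\le\ell_k\le8k$.

Given the path up to $t_k$, the continuation of $Z$ solves an equation of the form \eqref{pert} with $\nu=\nu_{t_k}$ and $\abs{\zeta_s}\le\eta\norm{\nu_s-\nu_{t_k}}$. Couple it on $[t_k,t_{k+1}]$ with the stationary solution $Y^k$ of the equation frozen at $\nu_{t_k}$, optimally for the cost $\int\abs{Z_s-Y^k_s}\dd s$. Optimal couplings for a continuous nonnegative cost on Polish spaces can be chosen measurably in the marginals \cite[Corollary 5.22]{Vi}. We may therefore realize $Y^k$ as a function of $Z|_{[0,t_{k+1}]}$ and a uniform variable $U_k$, with $Z,U_1,U_2,\dots$ independent. Let $\Gcal_k=\sigma(Z|_{[0,t_k]},U_1,\dots,U_{k-1})$. Then $Y^k$ is $\Gcal_{k+1}$-measurable, and given $\Gcal_k$ it is a stationary solution of the equation frozen at $\nu_{t_k}$.

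Put $\Xi_k=\int_{t_k}^{t_{k+1}}(\delta_{Y^k_s}-\Pi\nu_{t_k})\dd s$. By \eqref{cint}, \eqref{lipPi} and \eqref{slow},
\[
\E\norm{N_{t_{k+1}}-N_{t_k}-\Xi_k}\le C\,\E\norm{\delta_{Z_{t_k}}-\Pi\nu_{t_k}}+C\int_{t_k}^{t_{k+1}}\E\norm{\nu_s-\nu_{t_k}}\dd s\le C\bar\phi(t).
\]
Summation gives $\E\norm{N_t-\sum_k\Xi_k}\le C\sqrt t\,\bar\phi(t)$.

Let $A_k=\{\norm{\nu_{t_k}-\mu^*}\le1\}\in\Gcal_k$. Theorem \ref{Tup} gives $\E\norm{\sum_k\one_{A_k}\Xi_k}\le Ct\rho_d(t)$. On the complement of $A_k$ we use \eqref{stat} conditionally; its upper bound is uniform in $\nu$. With Markov's inequality this gives
\[
\E\norm{\one_{A_k^c}\Xi_k}\le C\ell_k\rho_d(\ell_k)\phi(t_k)\le C\int_{t_k}^{t_{k+1}}s^{-\gamma/4}\phi(s)\dd s+C\bar\phi(t).
\]
The last step uses that, for $s\in[t_k,t_{k+1}]$, we have $\rho_d(\ell_k)\le Cs^{-\gamma/4}$ and, by \eqref{slow}, $\phi(t_k)\le\phi(s)+C\bar\phi(t)/k$. Summing over $k$ completes the proof.
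\end{proof}

\begin{prop}\label{Plow}
If $\phi$ is bounded, then $\phi(t)\ge c\rho_d(t)$ for all large $t$.
\end{prop}

\begin{proof}
Let $\epsilon\in(0,1/2)$; the constants below do not depend on it. For large $t$ put
\[
u=(1-\epsilon)t,\qquad\Theta=\epsilon t\,\rho_d(\epsilon t),\qquad\phi^*=\sup_{[u,t]}\phi .
\]
As in the preceding proof, couple $Z$ on $[u,t]$ with a stationary solution $Y$ of the equation frozen at $\mu^*$. Then $Y$ is independent of $Z|_{[0,u]}$. For $s\in[u,t]$ define
\[
S_s=\int_0^s(v/t)^p(\delta_{Z_v}-\mu^*)\dd v,\qquad\Xi_s=\int_u^s(v/t)^p(\delta_{Y_v}-\mu^*)\dd v .
\]
Note that $ct\phi(s)\le\E\norm{S_s}\le Ct\phi(s)$. By \eqref{cint},
\[
\E\norm{S_s-S_u-\Xi_s}\le C+C\epsilon t\phi^* .
\]
The weight $(v/t)^p$ varies by at most $C\epsilon$ on $[u,t]$. Integration by parts and \eqref{stat} therefore give $\E\norm{\Xi_s}\le C\Theta$ and $\E\norm{\Xi_t}\ge(c-C\epsilon)\Theta$. Comparing $S_s$ with $S_t$, we obtain
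\[
t\phi^*\le Ct\phi(t)+C\Theta+C+C\epsilon t\phi^*,
\]
and the last term can be absorbed when $\epsilon$ is small.

Since $\Xi_t$ is centred and independent of $S_u$, Jensen's inequality gives $\E\norm{S_u+\Xi_t}\ge\E\norm{S_u}$. Hence $\E\norm{S_u+\Xi_t}\ge\frac12\E\norm{\Xi_t}$, and
\[
Ct\phi(t)\ge(c-C\epsilon)\Theta-C-C\epsilon t\phi^* .
\]
Inserting the bound for $\phi^*$ gives $Ct\phi(t)\ge(c-C\epsilon)\Theta-C$. It remains to fix a small $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
For $p=0$ we have
\begin{equation}\label{basic}
t(\nu_t-\mu^*)=\int_0^t(\Pi\nu_s-\mu^*)\dd s+N_t ,
\end{equation}
so $t\phi(t)\le\theta\int_0^t\phi(s)\dd s+\E\norm{N_t}$. Proposition \ref{Pnoise} first gives $\phi(t)\le(\theta+Ct^{-\gamma/4})\bar\phi(t)$. As $\theta<1$, the function $\phi$ is bounded, and Proposition \ref{Plow} yields the lower bound. A second use of Proposition \ref{Pnoise} gives
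\[
t\phi(t)\le I(t)+Ct\rho_d(t),\qquad I(t):=\int_1^t(\theta+Cs^{-\gamma/4})\phi(s)\dd s .
\]
Thus $I'\le(\theta+Ct^{-\gamma/4})(I/t+C\rho_d)$. Because $t^{-1-\gamma/4}$ is integrable on $[1,\infty)$, we get $I(t)\le Ct^\theta\int_1^ts^{-\theta}\rho_d(s)\dd s$. The upper bound follows from
\begin{equation}\label{Rint}
\rho_d(t)+t^{\theta-1}\int_1^ts^{-\theta}\rho_d(s)\dd s\asymp R_{d,\theta}(t).\qedhere
\end{equation}
\end{proof}

\subsection{Optimality of the upper bound}

We prove Theorem \ref{T2}(ii) with a drift that turns fluctuations in a small ball into a displacement of mass elsewhere.

Let $\mu^*$ have density $\varrho^*=\pi^{-d/2}e^{-\abs x^2}$. Take a smooth radial $\chi$ with $0\le\chi<1$, supported in $\{\epsilon<\abs x<R\}$, and a smooth radial probability density $\varphi$ supported in $\Ball(0,\epsilon)$. Let $\mu_1$ have density
\[
\varrho_1=(1-\chi)\varrho^*+\mu^*(\chi)\varphi ,
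\]
and put $g_0(x)=-\min\{\abs x,R\}$. One obtains $\mu_1$ from $\mu^*$ by moving mass inward along rays. Therefore
\[
D:=\Wcal_1(\mu_1,\mu^*)=(\mu_1-\mu^*)(g_0).
\]
As $\epsilon\to0$, $R\to\infty$ and $\chi\to1$, we have $D\to\mu^*(\abs\cdot)$. So we can arrange that $D\ge\theta(\mu^*(\abs\cdot)+2\epsilon)$. Let $O$ be a ball of radius $\epsilon$ at positive distance from $\Ball(0,R)$, and define
\[
h(\nu)=(\nu-\mu^*)(g_0)+\norm{\nu-\mu^*}_O,\qquad\lambda(\nu)=\theta h(\nu)_+/D .
\]
Then $h(\nu)\le\mu^*(\abs\cdot)+2\epsilon$, so $\lambda(\nu)\in[0,1]$. If $g$ is $1$-Lipschitz and vanishes outside $O$, then $g_0+g$ is $1$-Lipschitz. Hence $h(\nu)\le\norm{\nu-\mu^*}$, and $h$ is Lipschitz on $\Pcal_1$. Set
\[
b(x,\nu)=\tfrac12\nabla\log\big[(1-\lambda(\nu))\varrho^*(x)+\lambda(\nu)\varrho_1(x)\big].
\]
The function $b+x$ is smooth in $(x,\lambda)\in\Real^d\times[0,1]$ and vanishes for $\abs x\ge R$. Thus Assumption \ref{A2} holds, and so does Assumption \ref{A1}, with $\kappa(r)=1-C\min\{1,1/r\}$. Moreover $\Pi\nu=\mu^*+\lambda(\nu)(\mu_1-\mu^*)$, whence
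\[
\norm{\Pi\nu-\mu^*}=(\Pi\nu-\mu^*)(g_0)=\theta h(\nu)_+ .
\]
This proves Assumption \ref{A3}. In particular $\phi$ is bounded.

For $s\ge4$, apply \eqref{cpt} conditionally on the interval $[s-L,s]$ with $L=s^{1/4}$, freezing at $\nu_{s-L}$ and taking $Y$ stationary. Together with \eqref{lipPi} and \eqref{slow}, this gives
\[
\abs{\E g_0(Z_s)-\E\,\Pi\nu_s(g_0)}\le Ce^{-cL}+CL/s .
\]
Hence $\abs{\E N_t(g_0)}\le Ct^{1/4}$. On $O$ the drift equals $-x$, so Theorem \ref{Tlow}(b) gives $\E\norm{\nu_t-\mu^*}_O\ge c\rho_d(t)$ for large $t$.

Put $y(t)=\E h(\nu_t)_+\le\phi(t)$. Testing \eqref{basic} against $g_0$, we find $t_0$ such that, for $t\ge t_0$,
\[
ty(t)\ge\theta\int_0^ty(s)\dd s+\E N_t(g_0)+t\,\E\norm{\nu_t-\mu^*}_O\ge\theta\int_0^ty(s)\dd s+ct\rho_d(t).
\]
Thus $(t^{-\theta}\int_0^ty)'\ge ct^{-\theta}\rho_d(t)$. Integrating and substituting back, we conclude from \eqref{Rint} that $y(t)\ge cR_{d,\theta}(t)$ for large $t$.\qed

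\section{Proof of Theorem \ref{T3}}\label{weighted}

Fix $L>1$ and $t\ge1$. By \eqref{nudot}, for $t\le s\le Lt$,
\[
\nu_s=\nu_t+\int_t^s\frac{p+1}u(\Pi\nu_u-\nu_u)\dd u+\int_t^s\frac{p+1}{u}\dd N_u .
\]
The curve $\tilde\nu_s=\Phi_{(p+1)\log(s/t)}\nu_t$ solves the same equation without the last term. Integration by parts bounds the expected norm of that term by $Ct^{-1}\sup_{u\le Lt}\E\norm{N_u}$. We apply Gronwall's inequality to $\E\norm{\nu_s-\tilde\nu_s}$, using \eqref{lipPi}, and then Assumption \ref{A4}. This gives
\begin{equation}\label{window}
\phi(Lt)\le C_0L^{-(p+1)a}\phi(t)+\frac{C_L}{t}\sup_{u\le Lt}\E\norm{N_u}.
\end{equation}

Let $h(t)=t^{-\varepsilon}$ with $0\le\varepsilon<\min\{\gamma,(p+1)a\}$. If $(p+1)a>\gamma$, we also allow $h=\rho_d$ and $\varepsilon=\gamma$. In each case $h(Lt)\ge L^{-\varepsilon}h(t)$. Choose $L$ so that $C_0L^{\varepsilon-(p+1)a}\le1/2$, and put $\Psi(t)=1+\sup_{1\le s\le t}\phi(s)/h(s)$.

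Suppose that either $h\equiv1$ or $\phi$ is known to be bounded. Since $\varepsilon+\gamma/4<1$, Proposition \ref{Pnoise} gives
\[
\sup_{u\le Lt}\E\norm{N_u}\le C_L\,t\,h(t)\big(1+t^{-\gamma/4}\Psi(Lt)\big).
\]
Inserting this in \eqref{window}, we obtain
\[
\frac{\phi(Lt)}{h(Lt)}\le\Big(\frac12+C_Lt^{-\gamma/4}\Big)\Psi(Lt)+C_L .
\]
The bracket is eventually below $3/4$, so $\Psi$ is bounded. Taking first $h\equiv1$ shows that $\phi$ is bounded. The other choices of $h$ then give the upper bounds, and Proposition \ref{Plow} gives the lower bound.\qed

\section{Wasserstein convergence for frozen diffusions}\label{markov}

We consider a sum of stationary pieces whose frozen measures may depend on the past. Fix $\nu^\circ\in\Pcal_1$, lengths $\ell_1,\dots,\ell_n>0$ with sum $T\ge1$, and $\sigma$-fields $\Gcal_1\subset\dots\subset\Gcal_{n+1}$. For each $k$, let $\hat\nu_k$ be a $\Gcal_k$-measurable element of $\Pcal_1$. Let $(Y^k_s)_{s\le\ell_k}$ be $\Gcal_{k+1}$-measurable and, given $\Gcal_k$, a stationary solution of the equation frozen at $\hat\nu_k$. Put
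\[
\Xi=\sum_{k=1}^n\one_{\{\Wcal_1(\hat\nu_k,\nu^\circ)\le1\}}\int_0^{\ell_k}\big(\delta_{Y^k_s}-\Pi\hat\nu_k\big)\dd s .
\]

\begin{theo}\label{Tup}
We have $\E\norm\Xi\le CT\rho_d(T)$, where $C$ depends only on $d,\kappa,\eta$. If $n=1$ and $\hat\nu_1=\nu^\circ$, it depends only on $d$ and $\kappa$.
\end{theo}

The lower bound is local.

\begin{theo}\label{Tlow}
Let $O$ be an open ball. Let $\dd Z_t=\mathsf b_t\dd t+\dd B_t$, where $\mathsf b$ is adapted and $\mathsf b_t=v(Z_t)$ whenever $Z_t\in O$. Assume one of the following:
\begin{enumerate}
\item[\textup{(a)}] $Z$ is the stationary solution of \eqref{frozen}, $v=b(\cdot,\nu)$ and $\mu=\Pi\nu$;
\item[\textup{(b)}] $v$ is smooth on $\Real^d$, and $\mu\in\Pcal_1$ has a positive density and satisfies $\mu(\frac12\Delta u+v\cdot\nabla u)=0$ for all $u\in C_c^\infty(O)$.
\end{enumerate}
Then $\E\norm{\Ecal_T(Z)-\mu}_O\ge c\rho_d(T)$ for all large $T$.
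\end{theo}

Until the proof of Theorem \ref{Tlow}, constants depend only on $d,\kappa,\eta$ and on the exponents displayed. We start with a Harnack inequality that compares different frozen equations.

\begin{lemma}\label{Lharnack}
For $q>1$, $s>0$ and bounded Borel $\psi\ge0$,
\begin{equation}\label{harnack}
P_s^\nu\psi(x)\le\exp\Big(\frac{s\,\mathsf a^2}{2(q-1)}\Big)\big(P_s^{\nu'}\psi^q(y)\big)^{1/q},\qquad\mathsf a=A+\frac{\abs{x-y}}s+\eta\Wcal_1(\nu,\nu').
\end{equation}
Moreover, the total variation measure $\abs{P_s^\nu(y,\cdot)-\Pi\nu}$ satisfies, for $s\ge0$,
\begin{equation}\label{tv}
\abs{P_s^\nu(y,\cdot)-\Pi\nu}(\Real^d)\le Ce^{-cs}(1+\abs{y-x_\nu}).
\end{equation}
\end{lemma}

\begin{proof}
For $\epsilon>0$, take a weak solution of \eqref{frozen} with $Y_0=x$ together with
\[
\dd Y'_t=\Big[b(Y'_t,\nu)+\Big(A+\frac{\abs{x-y}}s\Big)\frac{Y_t-Y'_t}{\abs{Y_t-Y_t'}\vee\epsilon}\Big]\dd t+\dd B_t,\qquad Y_0'=y .
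\]
By \eqref{Ac}, the distance $\abs{Y-Y'}$ has derivative at most $-\abs{x-y}/s$ while it exceeds $\epsilon$. Hence $\abs{Y_s-Y'_s}\le\epsilon$. The drift of $Y'$ differs from $b(Y',\nu')$ by at most $\mathsf a$. By Girsanov's theorem and H\"older's inequality, $\E\psi(Y'_s)$ is at most the right side of \eqref{harnack}. Letting $\epsilon\to0$ proves \eqref{harnack} for bounded Lipschitz $\psi$. The general case follows by approximation.

Take $q=2$, $\nu'=\nu$ and $s=\abs{x-y}\le1$. Then \eqref{harnack} bounds the $\chi^2$-divergence between the two kernels by $e^{s(A+1)^2}-1$. Total variation decreases under the semigroup, so
\[
\abs{P_1^\nu(x,\cdot)-P_1^\nu(y,\cdot)}(\Real^d)\le C\abs{x-y}^{1/2}\qquad\text{for all }x,y.
\]
For $s\ge1$, the left side of \eqref{tv} is therefore at most $C\Wcal_1(P^\nu_{s-1}(y,\cdot),\Pi\nu)^{1/2}$, and \eqref{erg} and \eqref{mom} apply. For $s<1$ the claim is trivial.
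\end{proof}

The next lemma is the main estimate. Put
\[
r_j=2^{-j},\qquad\langle x\rangle=1+\abs{x-x_{\nu^\circ}},\qquad e_d=\min\{4-d,\,3/2\}.
\]

\begin{lemma}\label{Lmain}
Let $I$ be a finite set of nonnegative integers, and let $(a_j)_{j\in I}$ be positive and nonincreasing. Let $\psi_x^j(y)$ be Borel in $(x,y)$ with $\abs{\psi_x^j}\le\one_{\Ball(x,r_j)}$, and put $\psi_x=\sum_{j\in I}a_jr_j^{1-d}\psi_x^j$. Then
\[
\int_{\Real^d}\langle x\rangle\,\E\abs{\Xi(\psi_x)}\dd x\le C\Big(T\sum_{j\in I}a_j^2r_j^{e_d}\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
\emph{Step 1: a reference measure.} Let $\tilde\nu_k=\hat\nu_k$ if $\Wcal_1(\hat\nu_k,\nu^\circ)\le1$, and $\tilde\nu_k=\nu^\circ$ otherwise. Define
\[
\mathfrak q=\frac1T\sum_k\ell_k\Lcal(\tilde\nu_k),\qquad m=\int\Pi\nu\;\mathfrak q(\mathrm d\nu).
\]
The summands of $\Xi(\psi)$ are martingale differences. So for bounded $\psi$,
\begin{equation}\label{var}
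\E\,\Xi(\psi)^2\le2T\int_0^\infty\!\!\int\big|\Cov_\nu\big(\psi(Y_0),\psi(Y_s)\big)\big|\,\mathfrak q(\mathrm d\nu)\dd s,
\end{equation}
where $\Cov_\nu$ refers to the stationary solution of \eqref{frozen}. By \eqref{lipPi} and \eqref{mom}, we have $\Pi\nu(\langle\cdot\rangle^k)\le C_k$ for all $k$ and all $\nu$ in the support of $\mathfrak q$. The same bound holds for $m$.

Put $\alpha=1-\frac1{2d}$ and $G_s(y)=m(\Ball(y,\sqrt s))^{-\alpha}$. For $s\le1$, $\abs{y-y'}<\sqrt s$ and $\nu,\nu'$ in the support of $\mathfrak q$, Lemma \ref{Lharnack} gives $(P_s^\nu\one_E(y))^{1/\alpha}\le CP_s^{\nu'}\one_E(y')$ for every Borel set $E$. Integrate over $y'\in\Ball(y,\sqrt s)$ and $\nu'$ with respect to $\Pi\nu'(\mathrm dy')\mathfrak q(\mathrm d\nu')$. By invariance,
\begin{equation}\label{hit}
P_s^\nu\one_E(y)\le C\,m(E)^\alpha G_s(y)\qquad(0<s\le1).
\end{equation}

We claim that, for $k\ge0$ and $1\le q<1/\alpha$,
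\begin{equation}\label{Gint}
m\big(\langle\cdot\rangle^kG_s^q\big)\le Cs^{-dq\alpha/2}\qquad(0<s\le1).
\end{equation}
Indeed, split each unit lattice cube $Q$ into at most $Cs^{-d/2}$ cubes $Q'$ of diameter less than $\sqrt s$. By H\"older's inequality,
\[
\int_QG_s^q\dd m\le\sum_{Q'}m(Q')^{1-q\alpha}\le Cs^{-dq\alpha/2}m(Q)^{1-q\alpha}.
\]
The moment bounds for $m$ make this summable over $Q$ against any polynomial weight.

\emph{Step 2: a maximal function.} Put
\[
W(x)=\Big(1+\sup_{0<r\le1}r^{-d}m(\Ball(x,r))\Big)^\alpha,\qquad\omega(x)=\langle x\rangle^{d+3}.
\]
The Hardy--Littlewood inequality gives $\abs{\{W^{1/\alpha}>1+u\}}\le C/u$ for $u>0$. As $\alpha<1$, the integral of $W$ over any unit cube is at most $C$. Hence $\int W\langle x\rangle^{-d-1}\dd x\le C$. By Cauchy--Schwarz and \eqref{var},
\begin{equation}\label{CS}
\Big(\int\langle x\rangle\E\abs{\Xi(\psi_x)}\dd x\Big)^2\le CT\sum_{i,j\in I}a_ia_j(r_ir_j)^{1-d}\int_0^\infty J_{ij}(s)\dd s,
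\end{equation}
where
\[
J_{ij}(s)=\iint\frac{\omega(x)}{W(x)}\big|\Cov_\nu\big(\psi^i_x(Y_0),\psi^j_x(Y_s)\big)\big|\,\mathfrak q(\mathrm d\nu)\dd x .
\]

\emph{Step 3: three bounds on $J_{ij}$.} Write $r=r_i\wedge r_j$ and $R=r_i\vee r_j$. We have
\begin{align}
\big|\Cov_\nu(\psi^i_x(Y_0),\psi^j_x(Y_s))\big|&\le\int_{\Ball(x,r_i)}\abs{P^\nu_s\psi_x^j(y)-\Pi\nu(\psi_x^j)}\,\Pi\nu(\mathrm dy)\label{cov1}\\
&\le\int_{\Ball(x,r_i)}\big[P^\nu_s\one_{\Ball(x,r_j)}(y)+\Pi\nu(\Ball(x,r_j))\big]\Pi\nu(\mathrm dy).\label{cov2}
\end{align}
For all $y,z$, the integral of $\omega$ over $\Ball(y,r_i)\cap\Ball(z,r_j)$ is at most $C\omega(y)r^d$. Since $W\ge1$, Fubini's theorem and \eqref{cov2} give
\begin{equation}\label{J1}
J_{ij}(s)\le Cr^d .
\end{equation}

Next, $m(\Ball(x,r_j))^\alpha\le W(x)r_j^{d\alpha}$. For $s\le1$, by \eqref{hit} and invariance, the bracket in \eqref{cov2} is at most $CW(x)r_j^{d\alpha}[G_s(y)+\Pi\nu(G_s)]$. The factor $W(x)$ cancels in $J_{ij}$. Integrating first in $x$ and using \eqref{Gint}, we get
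\begin{equation}\label{J2}
J_{ij}(s)\le Cr_i^dr_j^{d\alpha}\,m(\omega G_s)\le Cr_i^dr_j^{d\alpha}s^{-d\alpha/2}\qquad(s\le1).
\end{equation}

For $s\ge1$ let $\tau_\nu(y,\cdot)=\abs{P^\nu_{s-1}(y,\cdot)-\Pi\nu}$. By \eqref{hit}, $\abs{P_1^\nu\psi_x^j}\le CW(x)r_j^{d\alpha}G_1$. So \eqref{cov1} gives
\[
J_{ij}(s)\le Cr_i^dr_j^{d\alpha}\iiint\omega(y)G_1(z)\,\tau_\nu(y,\mathrm dz)\,\Pi\nu(\mathrm dy)\,\mathfrak q(\mathrm d\nu).
\]
Apply H\"older's inequality with an exponent $q\in(1,1/\alpha)$ and its conjugate $q'$. The integral of $G_1(z)^q$ is at most $2m(G_1^q)\le C$, by invariance and \eqref{Gint}. The integral of $\omega(y)^{q'}$ is at most $Ce^{-cs}$, by \eqref{tv} and the moment bounds. Thus
\begin{equation}\label{J3}
J_{ij}(s)\le Cr_i^dr_j^{d\alpha}e^{-cs}\qquad(s\ge1).
\end{equation}

\emph{Step 4: summation.} Use \eqref{J1} on $[0,R^2]$, \eqref{J2} on $[R^2,1]$ and \eqref{J3} on $[1,\infty)$. Since $d\alpha=d-\frac12\ne2$,
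\[
(r_ir_j)^{1-d}\int_0^\infty J_{ij}(s)\dd s\le C\big(rR^{3-d}+r_ir_j^{1/2}R^{\min\{5/2-d,\,0\}}\big)\le C(r/R)^{1/2}R^{e_d}.
\]
Finally, $a_ia_j\le a_{i\wedge j}^2$, $R=r_{i\wedge j}$ and $r/R=2^{-\abs{i-j}}$. Summing over the larger index in \eqref{CS} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tup}]
Let $\varphi$ be a smooth probability density supported in $\Ball(0,1)$, and put $\varphi_j=r_j^{-d}\varphi(\cdot/r_j)$. The vector field $H_0(z)=\int_{1/2}^1zu^{-d-1}\varphi(z/u)\dd u$ is smooth, is supported in $\Ball(0,1)$, and has divergence $\varphi_1-\varphi_0$. Hence, for $J\ge0$,
\[
\varphi_{J+1}-\varphi=\operatorname{div}H,\qquad H:=\sum_{j=0}^Jr_j^{1-d}H_0(\cdot/r_j).
\]
Let $g$ be $1$-Lipschitz with $g(x_{\nu^\circ})=0$, and write
\[
g=(g-g*\varphi_{J+1})+g*\varphi+\int\nabla g(x)\cdot H(\cdot-x)\dd x .
\]
The total variation of $\Xi$ is at most $2T$, so
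\[
\norm\Xi\le Tr_J+\int\langle x\rangle\abs{\Xi(\varphi(\cdot-x))}\dd x+\int\abs{\Xi(H(\cdot-x))}\dd x .
\]
Lemma \ref{Lmain}, applied to $\varphi$ and to each component of $H$, gives
\[
\E\norm\Xi\le Tr_J+C\sqrt T\Big(\sum_{j=0}^Jr_j^{e_d}\Big)^{1/2}.
\]
The sum is bounded for $d\le3$, equals $J+1$ for $d=4$, and is at most $Cr_J^{4-d}$ for $d\ge5$. Choosing $r_J$ within a factor $2$ of $T^{-\gamma}$ proves the estimate. For the last assertion, apply it to the drift $b(\cdot,\nu^\circ)$, for which $\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tlow}]
Put $\xi=\Ecal_T(Z)-\mu$, and let $O'$ be the concentric ball with half the radius of $O$. Fix a nonzero $U_0\in C_c^\infty(\{1/2<\abs z<1\})$. By Lebesgue's differentiation theorem, there are a set $G\subset O'$ of positive measure, a constant $c_1>0$ and an integer $j_1\ge0$ such that
\[
\Ball(x,2r_j)\subset O,\qquad\mu\big(\abs{\nabla U_0}^2((\cdot-x)/r_j)\big)\ge c_1r_j^d\qquad(x\in G,\ j\ge j_1).
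\]
For a finite set $I$ of integers $j\ge j_1$, put
\[
U=\sum_{j\in I}r_j^{3-d}U_0(\cdot/r_j),\qquad U_x=U(\cdot-x),\qquad\Lambda=\sum_{j\in I}r_j^{4-d},\qquad\lambda=\sqrt{c_1T\Lambda}.
\]
The summands of $U$ have disjoint supports. The constants below do not depend on $I$ or $T$.

\emph{Step 1: two deterministic inequalities.} By the Hahn--Banach and Riesz theorems, there is a vector measure $F$ on $\overline O$, of total variation at most $\norm\xi_O$, with $\xi(g)=\int\nabla g\cdot\mathrm dF$ for $g\in C_c^1(O)$. Hence, for $k\in C_c^1(\Ball(0,r_{j_1}))$,
\begin{equation}\label{L1}
\int_G\abs{\xi(k(\cdot-x))}\dd x\le\norm{\nabla k}_{L^1}\norm\xi_O .
\end{equation}
The kernel $\mathsf K=\nabla\Delta U=\sum_{j\in I}r_j^{-d}(\nabla\Delta U_0)(\cdot/r_j)$ satisfies $\abs{\mathsf K(z)}\le C\abs z^{-d}$ and $\abs{\nabla\mathsf K(z)}\le C\abs z^{-d-1}$. Its Fourier transform is bounded by $C$, because $\nabla\Delta U_0$ is a test function of integral zero. By the Calder\'on--Zygmund theorem \cite[Chapter II]{St}, convolution with such a kernel is of weak type $(1,1)$. As $\mathsf K$ is smooth, the inequality extends to $F$ by mollification. Therefore
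\begin{equation}\label{weak}
\abs{\{x\in G:\abs{\xi(\Delta U_x)}\ge u\}}\le C\norm\xi_O/u\qquad(u>0).
\end{equation}

\emph{Step 2: the martingale is often large.} For $x\in G$ let $M_T(x)=\int_0^T\nabla U_x(Z_s)\cdot\mathrm dB_s$. Its quadratic variation is $V(x)+T\xi(\abs{\nabla U_x}^2)$, where
\[
V(x):=T\mu(\abs{\nabla U_x}^2)\ge\lambda^2 .
\]
Represent $M(x)$ as a time change of a Brownian motion $\mathsf W$. The event that $\abs{\mathsf W}\ge\sqrt{V(x)}$ throughout $[V(x)/2,3V(x)/2]$ has a universal probability $c_2>0$. By Markov's inequality,
\[
\Prob(\abs{M_T(x)}\ge\lambda)\ge c_2-2T\lambda^{-2}\,\E\abs{\xi(\abs{\nabla U_x}^2)} .
\]
With $J=\max I$, we have $\norm{\nabla\abs{\nabla U}^2}_{L^1}\le C\sum_{j\in I}r_j^{3-d}\le C\Lambda/r_J$. So \eqref{L1} gives
\begin{equation}\label{big}
\int_G\Prob(\abs{M_T(x)}\ge\lambda)\dd x\ge c_2\abs G-C\,\E\norm\xi_O/r_J .
\end{equation}

\emph{Step 3: comparison with $\xi$.} In both cases $\mu(\frac12\Delta U_x+v\cdot\nabla U_x)=0$. It\^o's formula gives
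\begin{equation}\label{ito}
M_T(x)=U_x(Z_T)-U_x(Z_0)-\tfrac T2\,\xi(\Delta U_x)-T\xi(v\cdot\nabla U_x).
\end{equation}
The first two terms have $L^1(\mathrm dx)$ norm at most $\norm U_{L^1}\le C$, and \eqref{weak} controls the third. For the last term, let $j_0=\min I$. In case (a), $v$ is bounded on $O$. Lemma \ref{Lmain} with $n=1$ and $a_j=Cr_j$ gives
\[
T\int_G\E\abs{\xi(v\cdot\nabla U_x)}\dd x\le C\Big(T\sum_{j\in I}r_j^{2+e_d}\Big)^{1/2}\le Cr_{j_0}^{1/4}\lambda,
\]
since $2+e_d\ge4-d+\frac12$. In case (b), the representation by $F$ bounds the same quantity by
\[
CT\big(\norm{\nabla U}_{L^1}+\norm{\nabla^2U}_{L^1}\big)\E\norm\xi_O\le CT\,\E\norm\xi_O .
\]
Combining these estimates with \eqref{big}, \eqref{ito} and Markov's inequality, we obtain in both cases
\begin{equation}\label{final}
c_2\abs G\le C\Big(\frac1{r_J}+\frac T\lambda\Big)\E\norm\xi_O+\frac C\lambda+Cr_{j_0}^{1/4}.
\end{equation}

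Fix $j_*\ge j_1$ so that the last term is at most $c_2\abs G/2$ whenever $j_0\ge j_*$. For large $T$ choose
\[
I=\begin{cases}\{j_*\},&d\le3,\\ \{j_*,\dots,J\}\text{ with }r_J\asymp T^{-1/4},&d=4,\\ \{J\}\text{ with }r_J\asymp T^{-1/(d-2)},&d\ge5 .\end{cases}
\]
In each case $\lambda\asymp T\rho_d(T)\to\infty$ and $r_J\ge c\rho_d(T)$. The theorem follows from \eqref{final}.
\end{proof}

\section{The Curie--Weiss model}\label{cw}

Let $d=1$, $\beta>0$, $K\in\Real$, and
\[
b(x,\nu)=-\beta(x^3-x)+\beta K\,\overline\nu,\qquad\overline\nu:=\int u\,\nu(\mathrm du).
\]
Assumptions \ref{A1} and \ref{A2} hold with $\kappa(r)=\min\{\beta(r^2/4-1),1\}$ and $\eta=\beta\abs K$. Let $\mu^*$ have density proportional to $\exp(-\beta x^4/2+\beta x^2)$, and put
\[
K_c=\Big(2\beta\int x^2\mu^*(\mathrm dx)\Big)^{-1}.
\]
This is the phase transition point: for $K>K_c$ there are several invariant measures \cite{Da}.

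\begin{coro}
Let $K<K_c$, and let $Z$ solve \eqref{si}. Then
\[
\E\,\Wcal_1\big(\Ecal_t(Z),\mu^*\big)\ \begin{cases}\asymp t^{-1/2},&K<K_c/2,\\ =O(t^{-1/2}\log t),&K=K_c/2,\\ =O(t^{K/K_c-1}),&K_c/2<K<K_c .\end{cases}
\]
If instead $Z$ solves \eqref{wsi} with $p\ge0$ and $(p+1)(1-K/K_c)>1/2$, then $\E\,\Wcal_1(\Ecal^p_t(Z),\mu^*)\asymp t^{-1/2}$.
\end{coro}

\begin{proof}
Let $\mathsf m(u)$ be the mean of the probability measure proportional to $e^{ux}\mu^*(\mathrm dx)$. The measure $\Pi\nu$ is this tilt with $u=2\beta K\overline\nu$. The tilts are stochastically ordered, so $\Wcal_1(\Pi\nu,\mu^*)=\abs{\mathsf m(2\beta K\overline\nu)}$.

The function $\mathsf m$ is odd and increasing. It is concave on $[0,\infty)$ by the GHS inequality of Ellis, Monroe and Newman \cite{EMN}, which applies to densities $e^{-V}$ with $V$ even, $C^1$, and $V'$ convex on $[0,\infty)$. Hence $\abs{\mathsf m(u)}\le\mathsf m'(0)\abs u$, and
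\[
\Wcal_1(\Pi\nu,\mu^*)\le\frac{\abs K}{K_c}\abs{\overline\nu}\le\frac{\abs K}{K_c}\Wcal_1(\nu,\mu^*).
\]
For $0\le K<K_c$, Theorems \ref{T2} and \ref{T3} apply with $\theta=K/K_c$ and $a=1-\theta$.

For $K<0$, the mean $x_\tau$ of $\Phi_\tau\nu$ solves $\dot x=\mathsf m(2\beta Kx)-x$, so $\abs{x_\tau}\le e^{-\tau}\abs{\overline\nu}$. By \eqref{flow},
\[
\Wcal_1(\Phi_\tau\nu,\mu^*)\le\big(1+\tau\abs K/K_c\big)e^{-\tau}\Wcal_1(\nu,\mu^*).
\]
Assumption \ref{A4} then holds with $a=3/4$, and Theorem \ref{T3} applies to every $p\ge0$.
\end{proof}

For $\beta=1$, numerical evaluation of the integrals gives $K_c\approx0.56$, whereas the condition of \cite{CD} requires $K<0.2876$. The corollary accounts for the convergence observed there at $K=0.4$. It does not cover the critical value $K=K_c$.

\begin{thebibliography}{99}\small

\bibitem{ABCK} A. Alfonsi, V. Bally, L. Caramellino and A. Kohatsu-Higa. Ergodic approximation for the invariant distribution: an abstract framework for law-dependent dynamics. arXiv:2606.28067, 2026.

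\bibitem{AST} L. Ambrosio, F. Stra and D. Trevisan. A PDE approach to a 2-dimensional matching problem. \emph{Probab. Theory Related Fields} 173, 2019.

\bibitem{ATW} M. Arnaudon, A. Thalmaier and F.-Y. Wang. Harnack inequality and heat kernel estimates on manifolds with curvature unbounded below. \emph{Bull. Sci. Math.} 130, 2006.

\bibitem{BLR} M. Bena\"im, M. Ledoux and O. Raimond. Self-interacting diffusions. \emph{Probab. Theory Related Fields} 122, 2002.

\bibitem{BR} M. Bena\"im and O. Raimond. Self-interacting diffusions IV: rate of convergence. arXiv:0907.5468, 2009.

\bibitem{CD} W. Cao and K. Du. Empirical approximation to invariant measures of non-degenerate McKean--Vlasov dynamics. arXiv:2310.19302, 2023.

\bibitem{CD2} W. Cao and K. Du. Empirical approximation to invariant measures of mean-field Langevin dynamics. arXiv:2404.18164, 2024.

\bibitem{CP} J.-F. Chassagneux and G. Pag\`es. Computing the invariant distribution of McKean--Vlasov SDEs by ergodic simulation. arXiv:2406.13370, 2024.

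\bibitem{Da} D. A. Dawson. Critical dynamics and fluctuations for a mean-field model of cooperative behavior. \emph{J. Stat. Phys.} 31, 1983.

\bibitem{DJL} K. Du, Y. Jiang and J. Li. Empirical approximation to invariant measures for McKean--Vlasov processes: mean-field interaction vs self-interaction. \emph{Bernoulli} 29, 2023.

\bibitem{DRSW} K. Du, Z. Ren, F. Suciu and S. Wang. Self-interacting approximation to McKean--Vlasov long-time limit: a Markov chain Monte Carlo method. arXiv:2311.11428, 2023.

\bibitem{Eb} A. Eberle. Reflection couplings and contraction rates for diffusions. \emph{Probab. Theory Related Fields} 166, 2016.

\bibitem{EMN} R. S. Ellis, J. L. Monroe and C. M. Newman. The GHS and other correlation inequalities for a class of even ferromagnets. \emph{Comm. Math. Phys.} 46, 1976.

\bibitem{PP} G. Pag\`es and F. Panloup. Convergence rate of the occupation measure of classes of ergodic processes toward their invariant distribution in mean Wasserstein distance. arXiv:2605.05986, 2026.

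\bibitem{SWWZ} R. L. Schilling, J. Wang, B. Wu and J.-X. Zhu. Convergence rates for the $p$-Wasserstein distance of the empirical measures of an ergodic Markov process. arXiv:2512.22935, 2025.

\bibitem{St} E. M. Stein. \emph{Singular Integrals and Differentiability Properties of Functions}. Princeton University Press, 1970.

\bibitem{SV} D. W. Stroock and S. R. S. Varadhan. \emph{Multidimensional Diffusion Processes}. Springer, 1979.

\bibitem{Vi} C. Villani. \emph{Optimal Transport: Old and New}. Springer, 2009.

\bibitem{W97} F.-Y. Wang. Logarithmic Sobolev inequalities on noncompact Riemannian manifolds. \emph{Probab. Theory Related Fields} 109, 1997.

\bibitem{Wnc} F.-Y. Wang. Wasserstein convergence rate for empirical measures on noncompact manifolds. arXiv:2007.14667, 2020.

\bibitem{WWZ} F.-Y. Wang, B. Wu and J.-X. Zhu. Sharp $L^q$-convergence rate in $p$-Wasserstein distance for empirical measures of diffusion processes. arXiv:2408.09116, 2024.

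\bibitem{WZ} F.-Y. Wang and J.-X. Zhu. Limit theorems in Wasserstein distance for empirical measures of diffusion processes on Riemannian manifolds. arXiv:1906.03422, 2019.

\end{thebibliography}
\end{document}
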